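# Two Visits to the Side Information "Vending Machine": The Rate Distortion Function Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In source coding with a side information vending machine, the decoder pays for actions that determine what it learns about a memoryless source. When each source symbol is measured once, the tradeoff between rate, distortion, and cost has a single-letter formula, and adapting the actions to earlier measurements does not improve it. We let the decoder make two passes over the source, choosing the second batch of actions after seeing the results of the first. We prove that the rate distortion cost function is then uncomputable. No algorithm approximates it to within any fixed number of bits, even for uniform sources and zero–one distortion measures. Consequently, no single-letter or finite-letter formula comes within a constant of it. The proof shows that nearly optimal codes for certain machines must link the source symbols by permutations. It then applies the undecidability theorem behind the refutation of the Aldous–Lyons conjecture.

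## I. Introduction

A decoder that pays for its side information (S.I.) must decide what to measure. Permuter and Weissman [1] modeled this by a "vending machine" $P_{Y|X,A}$. The decoder receives an index from the encoder, chooses an action for each source symbol, and observes the outputs. Extending the Wyner–Ziv theorem [2], they showed that the least rate at distortion $D$ and cost $C$ is

$$R_1(D,C)=\min\,[\,I(X;A)+I(X;U|Y,A)\,].\tag{1}$$

The minimum is over $P_{A,U|X}$ and estimates $\hat X(U,Y)$ meeting the two constraints, with $Y$ drawn from $P_{Y|X,A}$.

They asked whether the decoder gains by letting its actions depend on the S.I. already obtained. With one measurement per symbol, Choudhuri and Mitra [3] showed that it does not. However, the application that motivates [1] involves several readings of the same symbol. The simplest adaptive strategy there is to survey the whole source and then decide where to look again. What is the optimal tradeoff for such a decoder?

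We show that it cannot be computed. The system still has one encoder, one decoder, an i.i.d. source, a memoryless measurement channel, and additive distortion and cost. Nevertheless, approximating its optimal rate to within any given number of bits would decide the halting problem. So a second pass can help by an unbounded amount, and no formula of the type (1) says how much.

Section II states the result. Section III derives an undecidable question about fixed points of permutations. Section IV, the main part of the proof, encodes that question in a problem of recovering the readings of failed sensors. Section V realizes this problem by a vending machine, and Section VI lists what remains open.

The closest earlier work on adaptive actions is [3], its extension to cascades [4], and Simeone's characterization for actions that adapt within fixed blocks of symbols [5]. Related undecidability results concern networks with many terminals [6], [7] and channels with memory [8]. Our source of undecidability is the theorem of Bowen, Chapman, Lubotzky, and Vidick [9], [10], which builds on [11].

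Several ideas in Section IV are borrowed. The codes are locally recoverable codes [12]. The first step of the converse adapts the random-ordering bound for such codes [13], and the second uses the area argument for extrinsic information [14]. The third is an elementary relative of the Friedgut–Kalai–Naor theorem [15]. Counting cycles by entropy comes from guessing games [16].

## II. Two Visits to the Vending Machine

Rates and entropies are in bits, and all alphabets are finite.

### A. The Setup

As in [1], a *machine* consists of a source $P_X$, a channel $P_{Y|X,A}$, a cost function $\Lambda\ge0$, and a distortion measure $\rho\ge0$. A two-pass scheme of blocklength $n$ and rate $R$ operates as follows.

- Encoding: the encoder maps the i.i.d. sequence $X^n$ to an index $T\in\{1,\dots,2^{nR}\}$.
- First pass: the decoder chooses $A^n=f_1(T)$ and observes the channel's response $Y^n$ to $(X^n,A^n)$.
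- Second pass: it chooses $\tilde A^n=f_2(T,Y^n)$ and observes the response $\tilde Y^n$ of the same channel, with fresh noise, to $(X^n,\tilde A^n)$.
- Reconstruction: it outputs $\hat X^n=f_3(T,Y^n,\tilde Y^n)$.

A triple $(R,D,C)$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some scheme of rate $R+\varepsilon$ satisfies

$$E\sum_{i=1}^n\rho(X_i,\hat X_i)\le n(D+\varepsilon),\qquad E\sum_{i=1}^n[\Lambda(A_i)+\Lambda(\tilde A_i)]\le n(C+\varepsilon).$$

Let $R_2(D,C)$ be the infimum of the achievable rates.

### B. The Rate Distortion Cost Tradeoff

**Theorem 1.** There is an algorithm that takes a Turing machine $\mathsf M$ and an integer $\Delta\ge1$, and outputs a vending machine with rational data, positive rationals $D,C$, and an integer $R_0$, such that

$$R_2(D,C)\le R_0\ \text{ if $\mathsf M$ halts},\qquad R_2(D,C)\ge R_0+\Delta\ \text{ otherwise}.$$

The source is uniform, $\rho$ takes values in $\{0,1\}$, and zero distortion at zero cost is possible at a finite rate.

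By a *finite-letter formula* we mean a minimization over the distributions on a finite set, computed from the machine and $(D,C)$. Its objective and its finitely many non-strict constraints are rational linear combinations of entropies and probabilities. This allows any computable number of letters and auxiliary variables, any computable cardinality bounds, and arbitrary Markov conditions.

**Corollary 1.** Fix any constant $K$. None of the following exists for all rational instances.

1. An algorithm that lists valid lower bounds on $R_2(D,C)$ whose supremum is within $K$ of it.
2. An algorithm that computes $R_2(D,C)$ to within $K$.
3. A finite-letter formula that is within $K$ of $R_2(D,C)$.

*Proof:* Take $\Delta>K$. With an algorithm as in item 1, $\mathsf M$ runs forever exactly when some listed bound exceeds $R_0$. This would make non-halting recursively enumerable.

Item 2 reduces to item 1, with $2K$ in place of $K$, by subtracting $K$ from the output. So does item 3, because such a minimum can be computed from below. Indeed, cover the simplex by small cells, discard those on which a constraint provably fails, and bound the objective from below on the rest. By compactness, these bounds converge to the minimum. ∎

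In particular, two nonadaptive passes, whose rate is (1) with action alphabet $\mathcal A^2$, can be worse than $R_2$ by any number of bits.

*Remark:* The second visit is essential. The following slight extension of [3] shows that no form of adaptivity helps with one visit.

**Proposition 1.** Suppose each symbol is measured once, and the decoder chooses both the next position and the next action from $T$ and all earlier outputs. Then the optimal rate is (1).

*Proof:* Only the converse is needed. Let $I_k,A_k,Y_k$ be the position, action, and output at step $k$, and let $\mathcal O_k$ be the set of positions still unvisited after it. Write $Y_k$ as a function of $(X_{I_k},A_k,N_{I_k})$ with i.i.d. noise variables $N_i$, and put

$$U_k=(T,Y^{k-1},X_{\mathcal O_k},N_{\mathcal O_k}).$$

Then $A_k$ is a function of $U_k$, and $U_k-(X_{I_k},A_k)-Y_k$ is a Markov chain. The rest of the run, including $\hat X_{I_k}$, is a function of $(U_k,Y_k)$. For $\Psi_k=H(X_{\mathcal O_k}|T,Y^k)$,

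$$\Psi_{k-1}-\Psi_k=H(X_{I_k}|U_k)+I(X_{\mathcal O_k};Y_k|T,Y^{k-1})\le H(X_{I_k}|U_k)+I(U_k;Y_k|A_k).$$

Sum over $k$, using $\Psi_0\ge nH(X)-nR$ and $\Psi_n=0$. The symbol visited at a uniformly random step has law $P_X$. Adjoining that step to the auxiliary variable gives $R\ge I(X;U)-I(U;Y|A)$, which is the objective in (1). ∎

### C. An Example

Suppose $n$ sensors hold independent fair bits, and each sensor is down with probability $\delta$. The first pass reveals which sensors are down. In the second pass the decoder may read working sensors, and it must recover the bits of those that are down.

Let the encoder send the parity of each group of $L$ bits. When a sensor is down, the decoder reads the rest of its group. The rate is $1/L$, at most $L\delta n$ sensors are read on average, and a missing bit is lost with probability at most $L\delta$.

Now suppose that the decision to read a sensor may depend only on $T$ and that sensor's own status. Then the other readings do not depend on whether sensor $i$ is down, so a single run yields an estimate of *every* bit. By Fano's inequality, the same performance requires rate at least $1-h_2(L\delta)-L\delta$ when $L\delta\le1/2$, where $h_2$ is the binary entropy function. This tends to $1$ as $\delta\to0$.

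The gain comes from small groups of symbols that serve one another. We will force many such groupings on the same block and test how they fit together.

## III. Tests on Permutations

Words in permutations of a finite set act from left to right. Write $\operatorname{fix}(u)$ for the fraction of points fixed by $u$, and $\operatorname{mov}(u)=1-\operatorname{fix}(u)$. Given a finite set $\mathcal K$ of words, the *pattern* of a point is the set of words in $\mathcal K$ that fix it.

**Fact 1** ([9], [10])**.** From a Turing machine $\mathsf M$ one can compute a finite set $\mathcal K$ of words in a finitely generated free group, a family $\mathcal C$ of subsets of $\mathcal K$, and a rational $\gamma>0$, with the following properties.

- If $\mathsf M$ halts, then in some action on a nonempty finite set every pattern belongs to $\mathcal C$.
- Otherwise, in every such action at least a fraction $\gamma$ of the points have patterns outside $\mathcal C$.

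This combines the reduction from tailored games to subgroup tests in [9] with the theorem $\mathsf{TMIP}^*=\mathsf{RE}$ of [10]. In their terminology, the test has a perfect finitely described strategy in the first case and sofic value at most $1-\gamma$ in the second. We have replaced its challenges by their conjunction. This is the only deep result we use.

**Lemma 1.** From $\mathsf M$ one can compute generators $1,\dots,G$, a set $\mathcal R$ of *relators* (sequences of at least two generators), and integers $w_0,\dots,w_G,w^*$, such that:

1. Every generator occurs in a relator. The directed graph with an arc from each entry of a relator to the next entry is acyclic. Each relator is the only directed path from its first entry to its last.
2. If $\mathsf M$ halts, there are permutations $\pi_g$ of a finite set for which every relator is the identity and $w_0+\sum_gw_g\operatorname{fix}(\pi_g)=0$.
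3. Otherwise, all permutations $\pi_g$ of any finite set satisfy
$$w_0+\sum_gw_g\operatorname{fix}(\pi_g)+w^*\sum_{r\in\mathcal R}\operatorname{mov}(r)\ge1.$$

*Proof:* Put $\operatorname{ov}(u,v)=\operatorname{mov}(u)+\operatorname{mov}(v)-\operatorname{mov}(uv)$. This is at least the fraction of points moved by both $u$ and $v$, and it vanishes if there are none. Add free generators $\mathsf a_u$ for $u\in\mathcal K$ and $\mathsf b_c$ for $c\in\mathcal C$, and let

$$\mathcal L=\sum_{u\in\mathcal K}\operatorname{fix}(u\mathsf a_u)+\operatorname{fix}\Big(\prod_c\mathsf b_c\Big)+\sum_{c\in\mathcal C}\Big[\sum_{u\in c}\operatorname{ov}(\mathsf b_c,u)+\sum_{u\in\mathcal K\setminus c}\operatorname{ov}(\mathsf b_c,\mathsf a_u)\Big].$$

If $\mathsf M$ halts, take the action of Fact 1 on $\Omega$ and extend it to $\Omega\times\{0,1\}$. Let $\mathsf a_u$ flip the second coordinate over the fixed points of $u$. Let $\mathsf b_c$ flip it over the points of pattern $c$. Every term of $\mathcal L$ then vanishes.

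Conversely, every point whose pattern is outside $\mathcal C$ is counted by some term. If all the $\mathsf b_c$ fix it, the second term counts it. If some $\mathsf b_c$ moves it, there are two possibilities:

- Some $u\in c$ moves it, and $\operatorname{ov}(\mathsf b_c,u)$ counts it.
- Some $u\notin c$ fixes it, and either $\operatorname{fix}(u\mathsf a_u)$ or $\operatorname{ov}(\mathsf b_c,\mathsf a_u)$ counts it.

Thus $\mathcal L\ge\gamma$ if $\mathsf M$ does not halt. Write $\lceil1/\gamma\rceil\mathcal L=w_0+\sum_uw_u\operatorname{fix}(u)$, a finite sum over nonempty words.

Take as base generators the letters $s$ used so far, a symbol $\bar s$ for each of them, and a symbol $\langle u\rangle$ for each word in this sum. The base relations are $s\bar s$ and $u\langle u\rangle$, with $u$ spelled in the symbols $s,\bar s$. For each base relation $h_1\cdots h_L$, introduce its own new generators $p_j,p'_j$ and the relators

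$$(p_1,\dots,p_L),\qquad(p_j,p'_j),\qquad(h_j,p'_j),\qquad 1\le j\le L.$$

Give $\langle u\rangle$ weight $w_u$, and give all other generators weight zero.

In the directed graph, base generators are sources and the $p_j'$ are sinks, so item 1 holds. For item 2, set $\bar s=s^{-1}$, $\langle u\rangle=u^{-1}$, $p_j=h_j$, and $p_j'=h_j^{-1}$.

For item 3, let $\beta=\sum_r\operatorname{mov}(r)$. Normalized Hamming distance is invariant under multiplication on either side. Hence $p_j$ is within $2\beta$ of $h_j$, and every base relation holds up to a computable multiple of $\beta$. So $\langle u\rangle$ is within a computable multiple of $\beta$ of $u^{-1}$, and a computable $w^*$ suffices. ∎

## IV. A Repair Problem

Fix the output of Lemma 1 and a large integer $b$. From now on, constants in $O(\cdot)$ depend only on that output, never on $b$ or $n$. They are computable, since they come from the explicit estimates below. Likewise, "large $b$" refers to a computable threshold.

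### A. The Setup

Put $\delta=b^{-72}$. A *symbol* $V$ is a string of bits divided into the following fields.

- For each generator $g$ there are two *ports*, an outgoing port $g^+$ and an incoming port $g^-$. Each holds a *connector* of $m_g=(G+g)b^{18}$ bits.
- For each relator $r=(r_1,\dots,r_L)$ and each $j\le L$ there is a *token* $(r,j)$ of $b^2$ bits. It *leaves* through $r_j^+$ and *enters* through $r_{j-1}^-$, where $r_0=r_L$. The tokens $(r,1)$ are called *anchors*.

Let $\ell=O(b^{18})$ be the length of $V$.

Each symbol has a random *state* $S$, independent of everything else. In the state, each port is *down* independently with probability $\delta$. Each outgoing port also independently points to a uniformly chosen bit of the tokens that leave through it. The *demand* $d_S(V)$ consists of the connectors of the down ports, together with the bit pointed to by each down outgoing port.

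A *query* selects a possibly empty set of ports that are not down. For each selected incoming port, it also selects one bit of the tokens that enter through that port. The *answer* consists of the selected connectors and bits.

Selecting $g^+$ or $g^-$ has price $m_g/(4\delta)$. There is a surcharge of $bw_g/\delta$, possibly negative, if $g^-$ is selected while the port $g^+$ of the same symbol is down. For large $b$, every selected port has total price at least $b^{18}/(8\delta)$.

A *query rule* chooses the queries for $n$ symbols as a function of the whole sequence $S^n$. Define

$$\mu=\sum_gm_g,\qquad H_0=\mu+b^2|\mathcal R|,\qquad C_0=\frac\mu2-bw_0,\qquad R_0=\ell-H_0.$$

### B. The Rate Price Tradeoff

**Theorem 2.** The following hold for large $b$.

(a) If $\mathsf M$ halts, then for some blocklength there are an encoder of rate $R_0$ and a query rule with expected price at most $C_0+1$ per symbol. From the index, the states, and the answers, each demand is recovered with error probability at most $2G\delta^2$.

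(b) Suppose $\mathsf M$ does not halt. Take any $n$, any law of $V^n$, and any query rule. Let $c$ be the expected price per symbol, and put

$$h=\tfrac1nH(V^n),\qquad\phi=\tfrac1nH(\text{demands}\mid S^n,\text{answers}).$$

Then

$$h-c-\delta^{-3/2}\phi\le H_0-C_0-b+O(\log b).\tag{2}$$

In the application, the law in (b) will be the conditional law of the source given the index.

*Proof of Theorem 2:*

**Achievability:** Index the block by the set on which the permutations of Lemma 1 act. Call the ports $(i,g^+)$ and $(\pi_g(i),g^-)$ partners. The encoder sends the bitwise sum of the connectors in each pair of partners. For each relator $r$ of length $L$ and each $j<L$, it also sends the sum of token $(r,j)$ at position $i$ and token $(r,j+1)$ at position $\pi_{r_j}(i)$. The rate is $R_0$. Because $r$ acts as the identity, these sums also determine the corresponding sum for $j=L$.

When a port is down and its partner is not, the decoder selects the partner, along with the appropriate token bit. A demand is lost only if one of its ports is down together with the partner of that port. This has probability at most $2G\delta^2$. The expected price per symbol is at most

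$$\frac\mu2+b\sum_gw_g\operatorname{fix}(\pi_g)+O(b\delta)\le C_0+1.$$

**Converse:** Let $\mathcal P$ be the set of all $2Gn$ ports, and let $m_k$ be the length of the connector at port $k$. For $\mathcal B\subseteq\mathcal P$, write $H(\mathcal B)$ for the joint entropy of its connectors. If $\mathcal B$ is random, then $H(\mathcal B)$ is a random variable.

Let $\mathcal D$ and $\mathcal Q$ be the sets of down ports and selected ports. They are disjoint. Put $q_k=\Pr(k\in\mathcal Q)$ and $\eta=b^{-4}$.

We may assume that

$$h-c-\delta^{-3/2}\phi\ge H_0-C_0-b,\tag{3}$$

since otherwise (2) holds. The right side is positive and $h\le\ell$, so

$$\phi\le\delta^{3/2}\ell\le\eta\delta,\qquad c\le\ell,\qquad E|\mathcal Q|=O(\delta n).\tag{4}$$

Write $nc=c_1+c_2$, where $c_1=\sum_km_kq_k/(4\delta)$ and $c_2$ is the expected surcharge. By (4), $|c_2|=O(bn)$.

Steps 1–4 show that the query rule essentially follows a matching of the ports. Steps 5 and 6 apply Lemma 1 to that matching.

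*Step 1: Bounding the entropy of the connectors.* Each selected port reveals at most one token bit. Hence

$$E\,H(\mathcal D|\mathcal Q)\le n\phi+E|\mathcal Q|=O(\delta n).$$

Take independent copies $(\mathcal D_j,\mathcal Q_j)$ of $(\mathcal D,\mathcal Q)$, and define

$$\mathcal B_j=\bigcup_{l\le j}\mathcal D_l,\qquad\mathcal E_j=\bigcup_{l\le j}(\mathcal D_l\cup\mathcal Q_l),\qquad e_{kj}=E\Big[1_{\{k\notin\mathcal E_j\}}\Big(1-\frac{H(k|\mathcal E_j)}{m_k}\Big)\Big].$$

Then $0\le e_{kj}\le\Pr(k\notin\mathcal E_j)=(1-q_k-\delta)^j$. Since $\mathcal Q_{j+1}$ is independent of $\mathcal E_j$,

$$\begin{aligned}E\,H(\mathcal E_{j+1}|\mathcal E_j)&\le\sum_kq_k\,E\,H(k|\mathcal E_j)+O(\delta n)\\&=\sum_km_kq_k\big[(1-q_k-\delta)^j-e_{kj}\big]+O(\delta n).\end{aligned}$$

Sum over $0\le j<j_0=\lceil18\delta^{-1}\ln b\rceil$. The connectors outside $\mathcal E_{j_0}$ have expected total length $O(n)$. Using the identity

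$$\frac q{q+\delta}=\frac14+\frac q{4\delta}-\frac{(q-\delta)^2}{4\delta(q+\delta)},$$

we obtain

$$H(\mathcal P)-c_1\le\frac{n\mu}2-\Xi+O(n\log b),\tag{5}$$

where

$$\Xi=\sum_km_k\frac{(q_k-\delta)^2}{4\delta(q_k+\delta)}+\sum_{j<j_0}\sum_km_kq_ke_{kj}\ \ge0.$$

The tokens have total length $O(b^2n)$, so (3) gives $H(\mathcal P)-c_1\ge n\mu/2-O(b^2n)$. Thus $\Xi=O(b^2n)=O(\eta^4b^{18}n)$. By the Cauchy–Schwarz inequality and (4),

$$\sum_k|q_k-\delta|=O(\eta^2\delta n).\tag{6}$$

Combining (6) with the bound on $\Xi$, with $e_{kj}\le(1-\delta)^j$, and with (5), we get

$$\delta\sum_{j\ge0}\sum_ke_{kj}=O(\eta^2n),\qquad H(\mathcal P)\le\frac12\sum_km_k+O(\eta^2b^{18}n).\tag{7}$$

*Step 2: A connector is predictable essentially when it has been read.* Define

$$F_k(\mathcal B)=1-\frac{H(k\,|\,\mathcal B\setminus\{k\})}{m_k},\qquad J_{kj}=1_{\{k\in\mathcal E_j\}}.$$

The function $F_k$ is nondecreasing, takes values in $[0,1]$, and ignores whether $k\in\mathcal B$. Since $\mathcal B_j\subseteq\mathcal E_j$,

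$$E[(1-J_{kj})F_k(\mathcal B_j)]\le e_{kj}.$$

By the chain rule,

$$H(\mathcal B_j|\mathcal B_{j-1})\ge\sum_{k\in\mathcal B_j\setminus\mathcal B_{j-1}}m_k(1-F_k(\mathcal B_j)).$$

The event $k\in\mathcal B_j\setminus\mathcal B_{j-1}$ is independent of $F_k(\mathcal B_j)$ and has probability at least $\delta\Pr(k\notin\mathcal B_j)$. Therefore

$$H(\mathcal P)\ge\delta\sum_{j\ge1}\sum_km_k\,E\big[1_{\{k\notin\mathcal B_j\}}(1-F_k(\mathcal B_j))\big].$$

Put $d_{kj}=E[1_{\{k\notin\mathcal B_j\}}|F_k(\mathcal B_j)-J_{kj}|]$. For $F\in[0,1]$ and $J\in\{0,1\}$,

$$|F-J|=(1-F)-(1-J)+2(1-J)F.$$

Also $\delta\sum_{j\ge1}E(1-J_{kj})=\delta/(q_k+\delta)-\delta$. It follows that

$$\delta\sum_{j\ge1}\sum_km_kd_{kj}\le H(\mathcal P)-\sum_km_k\Big(\frac\delta{q_k+\delta}-\delta\Big)+2\delta\sum_{j\ge1}\sum_km_ke_{kj}.$$

By (6) and (7),

$$\delta\sum_{j\ge1}\sum_kd_{kj}=O(\eta^2n).\tag{8}$$

*Step 3: Predictability is governed by one other port.* Let $t_j=1-(1-\delta)^j$. For $t\in[0.2,0.8]$, choose $j$ with $t_j\le t<t_{j+1}$. Then $j\delta$ lies between two positive absolute constants.

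Form $\mathcal B(t)$ by adding to $\mathcal B_j$ each port of $\mathcal B_{j+1}\setminus\mathcal B_j$ independently with probability $(t-t_j)/(t_{j+1}-t_j)$. This set contains each port independently with probability $t$. Abbreviate $F_k=F_k(\mathcal B(t))$, and put

$$\psi_k(t)=E\big[\,|F_k-J_{kj}|\ \big|\ k\notin\mathcal B_j\big]+|q_k/\delta-1|+\delta.$$

By monotonicity, the first term is at most $5d_{kj}+E[F_k(\mathcal B_{j+1})-F_k(\mathcal B_j)]$. These last differences sum over $j$ to at most one, and $t_{j+1}-t_j\le\delta$. Hence (6) and (8) give

$$\int_{0.2}^{0.8}\sum_k\psi_k(t)\,dt=O(\eta^2n).\tag{9}$$

Conditioning on $k\notin\mathcal B_j$ leaves the law of $F_k$ unchanged. Under this conditioning, $J_{kj}$ has mean $1-(1-q_k/(1-\delta))^j=t+O(\psi_k)$. Since $F_k(1-F_k)\le|F_k-J_{kj}|$,

$$EF_k=t+O(\psi_k),\qquad\operatorname{Var}F_k\ge t(1-t)-O(\psi_k).\tag{10}$$

Define

$$\partial_lF_k=F_k(\mathcal B(t)\cup\{l\})-F_k(\mathcal B(t)\setminus\{l\}),\qquad\alpha_{kl}=E\,\partial_lF_k,\qquad\sigma_k=\sum_l\alpha_{kl}.$$

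We have $0\le\partial_lF_k\le1$, $\alpha_{kk}=0$, and $\frac d{dt}EF_k=\sigma_k$. For $l\ne k$, the number $m_k\alpha_{kl}$ is the expected mutual information between connectors $k$ and $l$, given the connectors in $\mathcal B(t)\setminus\{k,l\}$. Thus

$$m_k\alpha_{kl}=m_l\alpha_{lk}.\tag{11}$$

Expand $F_k$ in the $t$-biased Fourier basis [17, Ch. 8], and let $W_a$ be the sum of its squared coefficients of degree $a$. Then

$$W_1=t(1-t)\sum_l\alpha_{kl}^2,\qquad\sum_aaW_a=t(1-t)\sum_lE(\partial_lF_k)^2\le t(1-t)\sigma_k.$$

Since $2\operatorname{Var}F_k\le W_1+\sum_aaW_a$, (10) yields

$$\sigma_k+\sum_l\alpha_{kl}^2\ge2-O(\psi_k).\tag{12}$$

In particular $\sigma_k\ge1-O(\psi_k)$, so $|\sigma_k-1|\le\sigma_k-1+O(\psi_k)$.

By (9), there are $t'\in[0.2,0.3]$ and $t''\in[0.7,0.8]$ at which $\sum_k\psi_k=O(\eta^2n)$. By (10),

$$\int_{t'}^{t''}\sum_k(\sigma_k-1)\,dt=\sum_k\big[EF_k-t\big]_{t'}^{t''}=O(\eta^2n).$$

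We can therefore fix a value of $t$ for which

$$\sum_k(\psi_k+|\sigma_k-1|)=O(\eta^2n).\tag{13}$$

Call $k$ *good* if $\psi_k+|\sigma_k-1|\le\eta$. All but $O(\eta n)$ ports are good. For good $k$, (12) gives

$$\max_l\alpha_{kl}\ge\frac{\sum_l\alpha_{kl}^2}{\sigma_k}\ge1-O(\eta).$$

Let $\nu(k)$ be the maximizing port. The other $\alpha_{kl}$ sum to $O(\eta)$.

*Step 4: The queries follow a matching.* Let $k$ be good and $l=\nu(k)$. Any two connector lengths differ by a factor of less than two, so (11) gives $\alpha_{lk}\ge1/3$. The number of good $k$ for which $\nu(k)$ is not good is thus at most $3\sum_{l\text{ not good}}\sigma_l$. By (13), this is $O(\eta n)$.

If $k$ and $l$ are both good, then $\nu(l)=k$, and (11) gives $m_k/m_l=1+O(\eta)$. For large $b$, the two ports must belong to the same generator. Keep these pairs, and pair the remaining $O(\eta n)$ ports arbitrarily within each generator. From now on, $\nu$ denotes this perfect matching.

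For a kept pair $\{k,l\}$, put $q'_k=\Pr(k\in\mathcal Q,\ l\notin\mathcal D)\le2\delta$. We have $E[F_k\mid l\notin\mathcal B(t)]\le1-\alpha_{kl}=O(\eta)$ and $\psi_k\le\eta$. Therefore

$$\begin{aligned}O(\eta)&\ge\Pr(J_{kj}=1,\ k\notin\mathcal B_j,\ l\notin\mathcal B_{j+1})\\&=(1-\delta)\big[(1-\delta)^{2j}-((1-\delta)^2-q'_k)^j\big]\\&\ge(1-\delta)\,j\,q'_k\,(1-4\delta)^{j-1}.\end{aligned}$$

Hence $q_k'=O(\eta\delta)$. Since $|q_k-\delta|\le\eta\delta$, also $\Pr(l\in\mathcal D,\ k\notin\mathcal Q)=O(\eta\delta)$. The ports outside the kept pairs are controlled by (6). We conclude that

$$E\,|\mathcal Q\,\triangle\,\nu(\mathcal D)|=O(\eta\delta n).\tag{14}$$

*Step 5: The surcharge counts fixed points.* Define a partial injection $\pi_g$ on $\{1,\dots,n\}$ by setting $\pi_g(i)=i'$ when $\nu(i,g^+)=(i',g^-)$.

Call the anchor $(r,1)$ at position $i$ *closed* if applying $\pi_{r_1},\dots,\pi_{r_L}$ successively to $i$ is possible and returns to $i$. Call it *open* otherwise. Let $\beta n$ be the number of open anchors.

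Every generator occurs in a relator, so each $\pi_g$ is undefined at no more than $\beta n$ points. Extend the $\pi_g$ to permutations. This adds at most $\beta n$ fixed points to each, and $\sum_r\operatorname{mov}(r)\le\beta$.

The ports $\nu(i,g^-)$ and $(i,g^+)$ are both down with probability $\delta$ if they coincide, and with probability $\delta^2$ otherwise. By (14) and item 3 of Lemma 1,

$$\frac{c_2}n\ge b\Big[\sum_gw_g\operatorname{fix}(\pi_g)-O(\beta+\eta)\Big]\ge b\,[1-w_0-O(\beta+\eta)].\tag{15}$$

*Step 6: Open anchors lose entropy.* Let $H'$ denote entropy conditioned on all the connectors. Draw an arrow from one token to another if the first leaves through a port $k$ and the second enters through $\nu(k)$. For a set $\mathcal I$ of tokens, let $\Gamma(\mathcal I)$ be the set of their successors. We claim that, uniformly in $\mathcal I$,

$$H'(\mathcal I\,|\,\Gamma(\mathcal I))=O(n).\tag{16}$$

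Let $\mathcal O$ be the set of ports through which the tokens of $\mathcal I$ leave. Then $\Gamma(\mathcal I)$ is the set of tokens entering through $\nu(\mathcal O)$. Generate several copies of $S^n$ that share the same set $\mathcal D^0$ of down ports outside $\mathcal O$, and are otherwise independent. Each copy has the law of $S^n$.

Reveal all tokens entering through $\nu(\mathcal D^0)$. Their expected total length is $O(b^2\delta n)$. Given these tokens, $\Gamma(\mathcal I)$, and the connectors, the answers in any copy are known except for at most one bit per port of $\mathcal Q\setminus\nu(\mathcal D)$. By (4) and (14), the demands in that copy then have expected conditional entropy $O(\eta\delta n)$.

With $O(b^2\delta^{-1}\log b)$ copies, each bit of $\mathcal I$ is demanded in some copy except with probability $b^{-2}$. The bits never demanded contribute $O(n)$. The total is

$$O(b^2\delta n)+O(\eta b^2n\log b)+O(n)=O(n),$$

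which proves (16).

Label each token by the generator through which it leaves. An arrow into a token that is not an anchor moves the label along an arc of the acyclic graph of Lemma 1. So every path of arrows stops or reaches an anchor within $G$ steps.

Let $\Gamma^*(\mathcal I)$ be the set of anchors reached from $\mathcal I$ by nonempty paths with no anchor in their interior. Applying (16) at most $G$ times gives

$$H'(\mathcal I\,|\,\Gamma^*(\mathcal I))=O(n).\tag{17}$$

In particular, $H'(\text{all tokens})\le H'(\text{all anchors})+O(n)$.

Suppose such a path leads from an anchor $(r,1)$ back to that same anchor. The labels before its final return form a directed path from $r_1$ to $r_L$. By item 1 of Lemma 1, this path is $r$, so the anchor is closed. Thus an open anchor is not in its own set $\Gamma^*$. All these sets have size at most some computable constant $K_0\ge1$.

Mark each open anchor independently with probability $1/(2K_0)$. Retain a marked anchor if its set $\Gamma^*$ contains no marked anchor. Each open anchor is retained with probability at least $1/(4K_0)$. Hence there is a set $\mathcal I$ of at least $\beta n/(4K_0)$ anchors that is disjoint from $\Gamma^*(\mathcal I)$. By (17),

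$$H'(\text{all tokens})\le nb^2\Big(|\mathcal R|-\frac\beta{4K_0}\Big)+O(n).\tag{18}$$

Finally, $nh=H(\mathcal P)+H'(\text{all tokens})$. Combining (5), (15), and (18),

$$h-c\le\frac\mu2+b^2|\mathcal R|+bw_0-b-\beta\Big(\frac{b^2}{4K_0}-O(b)\Big)+O(\log b).$$

For large $b$ the expression in parentheses is positive. The first three terms on the right sum to $H_0-C_0$, which proves (2). ∎

## V. From the Repair Problem to a Vending Machine

In the repair problem, the state determines the demand, the permitted queries, and their prices. A vending machine has no state. We supply one by means of tickets that the decoder cannot afford to forge.

### A. The Machine

Put $\kappa=\ell\delta^{-2}$. The source symbol is $X=(V,Z)$. Here $V$ is uniform on $\{0,1\}^\ell$, and $Z=(Z_s)$ contains an independent uniform $\kappa$-bit *key* for each possible state $s$. There are two kinds of action.

- A *ticket* costs $\delta^{-2}$. The channel draws a fresh state $s$ and outputs $(s,Z_s)$.
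- A *query* is a triple $(s,z,a)$, where $a$ is a query permitted in state $s$. Its cost is the price of $a$ in state $s$. The channel outputs the answer to $a$ if $z=Z_s$, and a blank otherwise.

A reconstruction is a triple $(s,z,d)$, where $d$ is a string of at most $\ell$ bits. Its distortion is zero if $z=Z_s$ and $d=d_s(V)$, and one otherwise. Set

$$D=2G\delta^2,\qquad C=\delta^{-2}+C_0+1.$$

All the data are rational. The empty query is free, so describing $X^n$ in full gives zero distortion at zero cost.

### B. Proof of Theorem 1

**Achievability:** Suppose $\mathsf M$ halts. The encoder applies Theorem 2(a) to successive blocks of $V^n$. The decoder buys a ticket at every position in the first pass. In the second pass it uses the states and keys it received to make the prescribed queries. It then outputs each ticket together with its estimate of the demand. An incomplete last block has negligible effect. Thus $R_2(D,C)\le R_0$.

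**Converse:** Suppose $\mathsf M$ does not halt. Consider a scheme with large blocklength $n$, rate $R$, distortion at most $2D$, and cost at most $C+1$. We may assume $R\le\ell$, since $\ell\ge R_0+b$.

Realize the channel so that the first ticket bought at position $i$ shows a state $S_i$, and the second, if any, shows $S_i'$. All these states are i.i.d. and independent of $X^n$.

*Forgeries are rare.* The decoder acts in three stages: the two passes and the reconstruction. At each stage it submits at most one pair $(s,z)$ per position. Call a submission a *forgery* if its key is correct, although no ticket at that position showed $s$ at an earlier stage.

Consider the record consisting of $T$, the positions and passes of all tickets, and the outputs of all queries. It has at most $2^{7n\ell}$ possible values. Fix the states, a stage, and one candidate value of the record. The submissions computed from that value depend only on keys shown at earlier stages, and all other keys are independent and uniform. So these submissions are forgeries at $u$ given positions with probability at most $2^{-\kappa u}$.

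A union bound over records and sets of positions shows that a stage has at least $u$ forgeries with probability at most $2^{8n\ell-\kappa u}$. Taking $u=\lceil9\delta^2n\rceil$, the expected number of forgeries is $O(\delta^2n)$.

*Almost every position has exactly one ticket.* Let $p_0$ and $p_2$ be the expected fractions of positions with no ticket and with two tickets. Let $c'$ be the expected cost of the queries per symbol. A position with no ticket incurs a distortion or a forgery, so $p_0=O(\delta^2)$. The cost constraint reads

$$\delta^{-2}(1-p_0+p_2)+c'\le\delta^{-2}+C_0+2.$$

Therefore

$$c'\le C_0+O(1),\qquad p_2=O(\delta^2\ell).\tag{19}$$

*The scheme induces a query rule.* Let $T^*$ consist of $T$, all the keys $Z^n$, and the outputs of the first-pass queries. It is a function of $X^n$, and so is independent of the states. Given $(T,Z^n)$, the positions of the successful first-pass queries are known, and all these queries are forgeries. Hence

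$$\tfrac1nH(V^n|T^*)\ge\ell-R-O(\delta^2\ell).\tag{20}$$

For each value of $T^*$, the second-pass actions are functions of $S^n$. Define a query rule by keeping each second-pass query that has $s=S_i$ and the correct key, and using the empty query elsewhere. Averaged over $T^*$, its price per symbol is at most $c'$.

The other successful second-pass queries are forgeries. Their positions are determined by $(T^*,S^n)$, and their answers have conditional entropy $O(\delta^2\ell n)$. These answers, the retained answers, $T^*$, and the states together determine $\hat X^n$.

The reconstruction at position $i$ contains $d_{S_i}(V_i)$ unless that position has a distortion, a forgery, or two tickets. By (19), the average probability of such a failure is $O(\delta^2\ell)$. The states $S_i'$ are independent of $(X^n,S^n)$, so conditioning on them does not affect the quantity $\phi$ of Theorem 2. Fano's inequality now shows that the average of $\phi$ over $T^*$ is $O(\delta^2\ell^2)$. Thus

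$$\delta^{-3/2}E\phi=O(\delta^{1/2}\ell^2)=O(1).\tag{21}$$

Apply Theorem 2(b) to the conditional law of $V^n$ given each value of $T^*$, and average. By (19)–(21),

$$\ell-R\le H_0-b+O(\log b).$$

This gives $R_2(D,C)\ge R_0+b-O(\log b)$. The implied constant is computable from $\mathsf M$, so we can compute a value of $b$ for which the right side is at least $R_0+\Delta$. ∎

## VI. Summary and Open Questions

Whether adaptivity helps a decoder that buys its side information depends on whether it may return to a symbol. With one visit, formula (1) holds for every adaptive order and choice of actions. With two passes, the optimal rate cannot be approximated to within any fixed number of bits. The obstruction is on the converse side: every effective method of proving lower bounds falls arbitrarily far short on some machine.

The machines we construct have very large alphabets, and the theorem leaves room for exact solutions in special cases, such as binary or Gaussian sensing. It also leaves open whether the rate can be approximated to within some constant factor. Finally, our converse uses the fact that the queries do not depend on one another's answers. We have not determined whether the result persists with three or more passes, or for a decoder that takes arbitrarily many measurements one at a time.
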